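\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\bar{\mathbb Q}_\ell}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathbb G}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HH}{\mathrm H}
\newcommand{\HHH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\SSS}{\mathbf S}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Swan}{\mathrm{Swan}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{The Optimal Constant in the Improved Weil Bound for Artin-Schreier Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

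\begin{abstract}
Rojas-Le\'on and Wan proved that, for suitable $f\in\mathbb F_q[x]$ of degree $d$, the curve $y^q-y=f(x)$ has $q^r+O_{d,r}(q^{(r+1)/2})$ points over $\mathbb F_{q^r}$. We find the asymptotically best implied constant for all $d\geq3$ and $r\geq2$. Its optimality comes from the monodromy of the hypersurfaces $f(x_1)+\cdots+f(x_r)=0$. We also show that, in characteristic $p>d$ prime to $r$, the estimate holds for every polynomial once at most $\tau(d)-1$ values of its constant term are excluded, $\tau(d)$ being the number of divisors of $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\mathbb F_q$ have characteristic $p$, and write $k_r=\mathbb F_{q^r}$. Given $f\in k[x]$ of degree $d\geq2$ prime to $p$, we denote by $N_r(f)$ the number of solutions in $k_r^2$ of
$$y^q-y=f(x).$$
Weil's theorem bounds $|N_r(f)-q^r|$ by $(d-1)(q-1)q^{r/2}$. Rojas-Le\'on and Wan \cite[Theorem 1.1]{RW} gained a factor $\sqrt q$ by proving
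$$|N_r(f)-q^r|\leq C_{d,r}\,q^{\frac{r+1}2},\qquad C_{d,r}=\sum_{a=0}^r|a-1|\binom{d-2+r-a}{r-a}\binom{d-1}{a}.$$
They assume that $p>2$, that $f'$ is square-free and, for even $r$, that the hypersurface
\begin{equation}\label{hyp}
f(x_1)+\cdots+f(x_r)=0
\end{equation}
is non-singular. Rojas-Le\'on later found two refinements. The decomposition of the Adams operation into hook Schur functors \cite{RL1} leads to the constant
$$A_{d,r}=\sum_{i=0}^{r-1}\binom{d+r-i-2}{r}\binom{r-1}{i}.$$
Weil descent \cite{RL2} requires only that (\ref{hyp}) be non-singular, and its leading constant is $A'_{d,r}=((d-1)^{r+1}-(-1)^r(d-1))/d$.

In this paper we determine the best constant, and we extend the estimate to polynomials with arbitrary critical points. Put
$$B_{d,r}=\sum_{\substack{1\leq a_1\leq\cdots\leq a_r\leq d-1\\ d\,\nmid\, a_1+\cdots+a_r}}2^{\#\{a_1,\ldots,a_r\}-1}.$$
For $p>d$ we attach to $f$ an explicit set $E(f)\subseteq k$, its set of \emph{centres} (Definition \ref{centre}). It has at most $\tau(d)-1$ elements, where $\tau(d)$ counts the divisors of $d$, and $E(f+c)=E(f)+c$. If $f$ is indecomposable over $\bar k$, its only centre is the mean $\frac1{d-1}\sum_{f'(z)=0}f(z)$, the roots of $f'$ being counted with multiplicity.

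\begin{thm}\label{upper}
Let $r\geq1$, and assume one of the following:
\begin{enumerate}
\item[(a)] $p>2$, $r$ is odd and $f'$ is square-free;
\item[(b)] the hypersurface (\ref{hyp}) is non-singular;
\item[(c)] $p>d$, $p\nmid r$ and $0\notin E(f)$.
\end{enumerate}
Then, with $e=\gcd\bigl(d,\frac{q^r-1}{q-1}\bigr)$,
$$|N_r(f)-q^r|\leq B_{d,r}\,q^{\frac{r+1}2}+(e-1)q^{\frac r2}.$$
\end{thm}

\begin{thm}\label{sharp}
Fix $d\geq3$ and $r\geq2$. Let $U(k)$ be the set of $f\in k[x]$ of degree $d$ for which $f'$ is square-free and (\ref{hyp}) is non-singular. Let $q\to\infty$ through powers of primes $p$, fixed or varying, with $p\geq7$, $p>r$ and $p\nmid d$. Then
$$\lim\ \max_{f\in U(k)}\frac{|N_r(f)-q^r|}{q^{(r+1)/2}}=
\begin{cases}
3&\text{if }(d,r)=(3,3),\\
13&\text{if }(d,r)=(4,3),\\
B_{d,r}&\text{otherwise.}
\end{cases}$$
\end{thm}

So, apart from two pairs, $B_{d,r}$ cannot be lowered, even over prime fields and under all the hypotheses of \cite[Theorem 1.1]{RW}. In the two exceptions $B_{3,3}=4$ and $B_{4,3}=15$, and the loss is caused by the Weyl group of $E_6$.

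For $d\geq3$ we have $B_{d,r}<A_{d,r}$ if $r\geq2$, and $B_{d,r}<A'_{d,r}$ if $r\geq3$, while $B_{d,2}=A'_{d,2}=(d-1)(d-2)$. Here are some values.
$$
\begin{array}{c|cccc}
(d,r)&C_{d,r}&A'_{d,r}&A_{d,r}&B_{d,r}\\ \hline
(5,3)&52&52&44&36\\
(5,4)&130&204&96&76\\
(5,5)&268&820&180&144\\
(7,5)&2226&6666&1182&1014
\end{array}
$$
Since $B_{d,r}\sim2^{r-1}d^r/r!$ as $d\to\infty$, the saving of $\sqrt q$ always costs a constant of degree $r$ in $d$.

Condition (b) can fail for as many as $\binom{d+r-2}{r}$ of the polynomials $f+c$, whereas (c) excludes at most $\tau(d)-1$ of them, independently of $r$. For indecomposable $f$, the only requirement that (c) puts on $f$ is that the critical values have non-zero sum. Some such requirement is needed: for a general odd $f$ and even $r\leq d-1$, the count has a secondary term $q^{r/2+1}$ \cite[Corollary 4.6]{RW}.

The proof of Theorem \ref{upper} starts from the sheaf $\GGG_f$ of \cite{RW} and the hook functors of \cite{RL1}, and separates the cohomology of top weight from the rest. In case (c) we show that the relevant monodromy groups have no character of order $p$, without computing these groups. For Theorem \ref{sharp} we let $f$ vary. The cohomology of top weight then forms $\min(r,d-1)$ local systems, and we must show that their Frobenius classes can be close to prescribed scalars $\pm1$ simultaneously. We prove that each has full symplectic or orthogonal monodromy, up to an explicit list of finite cases, and that these groups are independent (Theorem \ref{joint}). The main difficulty is that most local monodromies are not reflections.

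Two questions are not settled here. We do not compute the limit in Theorem \ref{sharp} for the finitely many excluded characteristics. Nor do we evaluate the secondary term of Proposition \ref{general} when none of (a), (b), (c) holds.

{\bf Remarks.} When $p>2d-1$ and the differences of the critical values are as distinct as possible, that secondary term is computed in \cite[Section 4]{RW}. The use of finite linear groups to control wild monodromy goes back to Katz \cite{Ka1}, who relies on a theorem of Feit and Thompson; we reach the range $p>d$ through theorems of Feit and It\^o. The alternative between full and finite monodromy is modelled on Deligne's treatment of Lefschetz pencils \cite[4.4]{De2}.

\section{Cohomology of the hook sheaves}

Put $n=d-1$. Fix a prime $\ell\neq p$, an isomorphism $\QQ\cong\CC$ and a non-trivial additive character $\psi$ of $k$. Let $\LL_{\psi_s}$ be the Artin-Schreier sheaf of $t\mapsto\psi(st)$, and let $\rho$ denote the tame quadratic character.

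Let $\FF_f$ be the kernel of the trace map $f_\star\QQ\to\QQ$. By \cite[Section 2]{RW} we have $\HH^\star_c(\AAA^1_{\bar k},\FF_f)=0$, the Fourier transform of $\FF_f$ restricts to a smooth sheaf $\GGG_f$ on $\GG_{m,k}$ of rank $n$ and pure of weight $1$, and
\begin{equation}\label{nr}
N_r(f)-q^r=-\sum_{t\in k^\star}\Tr(\Frob_t^r|\GGG_f).
\end{equation}
As $\FF_f$ is tame at infinity, Laumon's stationary phase (\cite{La}, \cite[7.4, 7.5]{Ka2}; see \cite[Propositions 2.2, 2.3]{RW}) gives the following.
\begin{enumerate}
\item[(L0)] The inertia group $I_0$ acts on $\GGG_f$ by the sum of the $n$ non-trivial characters of order dividing $d$.
\item[(L$\infty$)] The group $I_\infty$ acts by $\bigoplus_s\LL_{\psi_s}\otimes J_s$, where $s$ runs over the critical values of $f$ and $J_s$ has slopes $<1$. If $p>2$ and $f'$ is square-free, it acts by $\bigoplus_{f'(z)=0}\LL_{\psi_{f(z)}}\otimes\LL_\rho$.
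\end{enumerate}

For $0\leq i<r$ let $\sigma_i$ be the representation of $\mathfrak S_r$ attached to the hook $(r-i,1^i)$, and let $\SSS_iV=\Hom_{\mathfrak S_r}(\sigma_i,V^{\otimes r})$. An $r$-cycle has trace $(-1)^i$ on $\sigma_i$ and trace $0$ on all other irreducible representations. Hence, as in \cite[Section 3]{RL1},
\begin{equation}\label{adams}
\Tr(g^r|V)=\sum_i(-1)^i\,\Tr(g|\SSS_iV).
\end{equation}

Let $\dim V=n$, so that $\SSS_iV\neq0$ exactly for $i<h:=\min(r,n)$. By a \emph{content} we mean a vector $m\in\mathbb Z_{\geq0}^n$ with sum $r$, and $\nu(m)$ is its number of non-zero entries. The character $m$ of the diagonal torus occurs in $\SSS_iV$ with multiplicity $\binom{\nu(m)-1}{i}$, because a hook tableau of content $m$ is determined by the $i$ entries below its corner. Put
$$c_i(w)=\sum_{\sum jm_j=w}\binom{\nu(m)-1}{i},\qquad M_{i,t}=\sum_{w\equiv t\ (d)}c_i(w),\qquad b_i=\dim\SSS_iV-M_{i,0}.$$
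Then $\sum_ib_i=B_{d,r}$, and $\dim(\SSS_i\GGG_f)^{I_0}=M_{i,0}$ by (L0).

Write $\pi=\pi_1(\GG_{m,\bar k})$. For a smooth sheaf $\VV$ on $\GG_{m,k}$, pure of weight $1$, set
$$\delta_r(\VV)=-q^{-r/2}\sum_i(-1)^i\,\Tr(\Frob_k|(\SSS_i\VV)^\pi).$$
By (\ref{adams}) the virtual functor $\sum(-1)^i\SSS_i$ is additive on direct sums, and so is $\delta_r$.

\begin{prop}\label{general}
For every $f\in k[x]$ of degree $d$ prime to $p$,
$$|N_r(f)-q^r-\delta_r(\GGG_f)q^{\frac r2+1}|\leq B_{d,r}\,q^{\frac{r+1}2}+(e-1)q^{\frac r2}.$$
\end{prop}

\begin{proof}
Let $S=\SSS_i\GGG_f$ and $H=\HH^1(\PP^1_{\bar k},j_\star S)$, where $j:\GG_m\to\PP^1$. The sheaf $S$ is pure of weight $r$, hence geometrically semisimple. Writing $\Tr(\cdot)$ for the trace of Frobenius, the trace formula for $j_\star S$ reads
$$-\sum_{t\in k^\star}\Tr(\Frob_t|S)=\Tr(H)+\Tr(S^{I_\infty}/S^\pi)+\Tr(S^{I_0})-q\,\Tr(S^\pi).$$
The slopes of $S$ at infinity are at most $1$, so $\Swan_\infty S\leq\rk S-\dim S^{I_\infty}$. Therefore
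\begin{align*}
\dim H&=\Swan_\infty S-\dim S^{I_0}-\dim S^{I_\infty}+2\dim S^\pi\\
&\leq b_i-2\dim(S^{I_\infty}/S^\pi).
\end{align*}
By \cite[3.2.3, 1.8.1]{De2}, $H$ has weight $r+1$ and $S^{I_\infty}$ has weights $\leq r$. So the first two traces on the right contribute at most $b_iq^{(r+1)/2}$ together.

By (\ref{nr}) and (\ref{adams}) it remains to bound the alternating sum of the third traces. Let $\phi$ be a geometric Frobenius element at $0$, and let $\gamma$ run over the cyclic quotient of $I_0$ of order $d$. Since $\gamma\phi=\phi\gamma^q$,
$$\sum_i(-1)^i\Tr((\SSS_i\GGG_f)^{I_0})=\frac1d\sum_\gamma\Tr((\phi\gamma)^r|\GGG_f)=\frac1d\sum_\gamma\Tr(\phi^r\gamma^{\frac{q^r-1}{q-1}}|\GGG_f).$$
This is the trace of $\phi^r$ on the sum of the $e-1$ lines in (L0) whose character has order dividing $e$. As $I_0$ acts through a finite group, the eigenvalues of $\phi$ have absolute value $\sqrt q$ \cite[1.8.4]{De2}. The result follows.
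\end{proof}

\begin{cor}
Theorem \ref{upper} holds in cases (a) and (b).
\end{cor}

\begin{proof}
We use (L$\infty$). In case (a), $I_\infty$ acts on $\GGG_f^{\otimes r}$ by characters $\LL_\rho\otimes\LL_{\psi_s}$. In case (b) no sum of $r$ critical values vanishes, so all slopes of $\GGG_f^{\otimes r}$ equal $1$. In both cases there are no invariants, and $\delta_r(\GGG_f)=0$.
\end{proof}

\section{Refinements for arbitrary polynomials}

In this section $p>d$. Then $\FF_f$ is everywhere tame, and over $\bar k$ it is a direct sum of irreducible middle extensions $\FF_\alpha$. Let $n_\alpha$ be the rank of $\FF_\alpha$, and $n_{\alpha,s}=n_\alpha-\dim\FF_\alpha^{I_s}$ for $s\in\bar k$. The Euler characteristic of $\FF_\alpha$ on $\AAA^1$ is zero, so $\sum_sn_{\alpha,s}=n_\alpha$.

\begin{defn}\label{centre}
The centre of $\FF_\alpha$ is $\mu_\alpha=n_\alpha^{-1}\sum_sn_{\alpha,s}\,s$. We denote by $E(f)$ the set of all $\mu_\alpha$.
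\end{defn}

Clearly $E(f+c)=E(f)+c$.

\begin{lem}\label{few}
The set $E(f)$ lies in $k$ and has at most $\tau(d)-1$ elements. If $f$ is indecomposable over $\bar k$, its only element is $\frac1{d-1}\sum_{f'(z)=0}f(z)$.
\end{lem}

\begin{proof}
The $\FF_\alpha$ are the non-trivial constituents of the permutation representation of the geometric Galois group $\Gamma\subseteq\mathfrak S_d$ of $f$. The inertia group at infinity is generated by a $d$-cycle, so each of its non-trivial characters $\chi$ occurs in exactly one $\FF_\alpha$. Galois conjugation of the coefficients permutes the $\FF_\alpha$ and preserves the numbers $n_{\alpha,s}$. Hence $\mu_\alpha$ depends only on the order of $\chi$, which leaves $\tau(d)-1$ possibilities. The Frobenius of $\bar k/k$ also permutes the $\FF_\alpha$. It preserves these orders and raises centres to the $q$-th power, so $\mu_\alpha\in k$.

If $f$ is indecomposable, $\Gamma$ is primitive. By Schur's theorem \cite[Theorem 25.3]{Wi}, either $d$ is prime or $\Gamma$ is doubly transitive. In both cases there is one centre, and it is determined by $\sum_\alpha n_\alpha\mu_\alpha=\sum_{f'(z)=0}f(z)$.
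\end{proof}

We need two facts about a finite group $C$ with a faithful complex representation of degree $<p-1$. By Feit \cite{Fe}, $p^2$ does not divide the index of the largest normal $p$-subgroup $O_p(C)$. By It\^o \cite{It}, a Sylow $p$-subgroup $Q$ is normal if $C$ is solvable. The second fact extends to $p$-solvable $C$. Indeed $Q$ is abelian, so $O_{p'}(C)Q$ is normal in $C$. For each prime, $Q$ normalizes a Sylow subgroup of $O_{p'}(C)$, and centralizes it by the solvable case. Thus $O_{p'}(C)Q=O_{p'}(C)\times Q$.

\begin{lem}\label{nop}
Let $G\subseteq\prod_jGL(V_j)$ be a complex algebraic group with semisimple identity component $G^0$. Suppose that each $V_j$ is irreducible, has dimension $<p-1$ and has determinant of order prime to $p$. Then $G$ has no character of order $p$.
\end{lem}

\begin{proof}
Let $\theta$ be such a character, and let $C$ be the centralizer of $G^0$ in $G$, which is finite. The group $G/G^0C$ acts faithfully on the Dynkin diagram of $G^0$. If $G^0\neq1$ then $p\geq5$. Each orbit of simple factors acts non-trivially on some $V_j$, and so has fewer than $p$ members. Hence $G/G^0C$ has order prime to $p$, and $\theta(C)\neq1$.

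The group $P=O_p(C)$ is abelian, since $\dim V_j<p$. Conjugation by $G$ permutes the characters of $P$ in each $V_j$, so $G$ acts on $P$ through a group of order prime to $p$. Therefore $P=[P,G]\times P^G$. An element of $P^G$ is a scalar on each $V_j$, and this scalar is $1$ by the hypothesis on determinants. So $\theta(P)=1$, and $C/P$ has a composition factor of order $p$.

Let $C_j$ be the image of $C$ in $GL(V_j)$. As $C/P$ is a subdirect product of the groups $C_j/O_p(C_j)$, one of these has a composition factor of order $p$. By Feit's theorem its other composition factors have order prime to $p$. Then $C_j$ is $p$-solvable and its Sylow $p$-subgroups are not normal, a contradiction.
\end{proof}

For $\mu\in E(f)$ let $\VV_\mu\subseteq\GGG_f$ be the sum of the Fourier transforms $\GGG_\alpha$ of the $\FF_\alpha$ with centre $\mu$. By the proof of Lemma \ref{few}, the decomposition $\GGG_f=\bigoplus\VV_\mu$ is defined over $k$.

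\begin{prop}\label{twist}
Each geometric constituent of $\VV'_\mu=\VV_\mu\otimes\LL_{\psi_{-\mu}}$ has rank $<p-1$ and determinant of order prime to $p$.
\end{prop}

\begin{proof}
The sheaf $\GGG_\alpha$ is irreducible of rank $n_\alpha\leq d-1$, and tame at $0$. By stationary phase, at infinity it is the sum over $s$ of $\LL_{\psi_s}$ tensored with a tame representation of dimension $n_{\alpha,s}$. So $\det(\GGG_\alpha\otimes\LL_{\psi_{-\mu_\alpha}})$ is tame on $\GG_m$. It is then determined by its restriction to $I_0$, which has order dividing $d$.
\end{proof}

\begin{cor}
Theorem \ref{upper} holds in case (c).
\end{cor}

\begin{proof}
The geometric monodromy group of the pure sheaf $\VV'_\mu$ has semisimple identity component \cite[1.3.9, 3.4.1]{De2}. By Proposition \ref{twist} and Lemma \ref{nop} it has no character of order $p$. Since $r\mu\neq0$, the sheaf $\VV_\mu^{\otimes r}=(\VV_\mu')^{\otimes r}\otimes\LL_{\psi_{r\mu}}$ has no geometric invariants. Hence $\delta_r(\GGG_f)=\sum_\mu\delta_r(\VV_\mu)=0$.
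\end{proof}

\section{The family of hypersurfaces $f(x_1)+\cdots+f(x_r)=0$}

In this and the next two sections $d\geq3$, $r\geq2$ and $\ell=2$, and $k$ has characteristic $p\geq7$ with $p>r$ and $p\nmid d$.

The conditions in Theorem \ref{sharp} define an open subscheme $U$ of $\AAA^{d+1}$ over $\mathbb Z[1/2d]$. For $f\in U$ the closure $X_f\subset\PP^r$ of (\ref{hyp}) is smooth, because its section at infinity is a Fermat hypersurface. The primitive parts of $\HH^{r-1}(X_f)$ form a smooth sheaf $\mathcal P$ on $U$ with an action of $\mathfrak S_r$. Put
$$\HHH_i=\Hom_{\mathfrak S_r}(\sigma_i\otimes\mathrm{sgn},\mathcal P).$$
Cup product gives a perfect $(-1)^{r-1}$-symmetric pairing on $\HHH_i$ with values in $\QQ(1-r)$. Let $\Omega_i$ be its isometry group, which is symplectic for even $r$ and orthogonal for odd $r$. The Lefschetz formula for permutations composed with Frobenius shows that $\HHH_i$ has rational Frobenius traces.

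\begin{prop}\label{hodge}
The sheaf $\HHH_i$ has rank $b_i$. Over $\CC$ its Hodge number of type $(r-j,j-1)$ is $\sum_{(j-1)d<w<jd}c_i(w)$. For $f\in U(k)$,
$$N_r(f)-q^r=q\sum_{i<h}(-1)^i\,\Tr(\Frob_f|\HHH_i)+O_{d,r}(q^{r/2}).$$
\end{prop}

\begin{proof}
The equivariant Hodge numbers are the same for all $f$ with $X_f$ smooth, so we may take $f=x^d+1$. By Griffiths \cite{Gr}, the part of type $(r-j,j-1)$ has a basis of residues indexed by the vectors $(a_0,\ldots,a_r)\in\{1,\ldots,n\}^{r+1}$ with sum $jd$. The group $\mathfrak S_r$ permutes $a_1,\ldots,a_r$ and acts on the volume form by the sign. This gives the first two assertions.

The integer $N_r(f)/q$ counts the points $(x,x^q,\ldots,x^{q^{r-1}})$ of (\ref{hyp}) with $x\in k_r$. These are the fixed points of Frobenius composed with an $r$-cycle $\sigma$. Applying the Lefschetz formula to $X_f$ and to its section at infinity, we get
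$$N_r(f)/q=q^{r-1}+(-1)^{r-1}\Tr(\sigma\Frob_f|\mathcal P)+O_{d,r}(q^{(r-2)/2}).$$
Finally, $\sigma$ has trace $(-1)^{r-1+i}$ on $\sigma_i\otimes\mathrm{sgn}$ and trace $0$ on the other irreducible representations.
\end{proof}

A \emph{pseudo-reflection} is an automorphism $g$ with $\rk(g-1)=1$. An irreducible linear group is \emph{primitive} if it permutes no direct sum decomposition into two or more non-zero subspaces (\emph{blocks}). If $g$ permutes $\kappa$ blocks of dimension $\beta$ in $y$ cycles, then
\begin{equation}\label{blocks}
\rk(g-1)\geq\beta(\kappa-y).
\end{equation}

\begin{lem}\label{pseudo}
Let $G\subseteq GL(V)$ be an infinite primitive algebraic group with $G^0$ semisimple, containing a pseudo-reflection $g$. Then $G^0$ is $SL(V)$, $SO(V)$ or $Sp(V)$, and it is $SL(V)$ if $\det g\neq\pm1$.
\end{lem}

\begin{proof}
If $G^0$ is irreducible, this is the theorem of Kazhdan-Margulis, Gabber and Beukers-Heckman \cite[Chapter 1]{Ka2}. Otherwise Clifford theory gives $V=V_1\otimes V_2$ with both dimensions at least $2$, and $g=g_1\otimes g_2$. If one $g_j$ is scalar, then $\rk(g-1)$ is a multiple of $\dim V_j$. If neither is, choose $v_j$ not an eigenvector of $g_j$. Then $g-1$ is injective on $v_1\otimes V_2$. Both cases contradict $\rk(g-1)=1$.
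\end{proof}

\begin{lem}\label{SL}
There is $f\in\bar k[x]$ of degree $d$ with $f'$ square-free whose critical values $s_1,\ldots,s_n$ are linearly independent over $\mathbb F_p$. For such $f$, the geometric monodromy group of $\GGG_f$ contains $SL_n$.
\end{lem}

\begin{proof}
One of $x^d+x$ and $x^d+x^2$ has square-free derivative. Near such a polynomial, the critical values of $\sum a_lx^l$ satisfy $ds_j=\sum_lz_j^l\,da_l$, where the $z_j$ are the critical points. These differentials are independent, so $(s_1,\ldots,s_n)$ can be made to avoid any finite set of hyperplanes.

The cover $f$ is tame, so its Galois group is transitive and generated by transpositions, and equals $\mathfrak S_d$. Thus $\FF_f$ and $\GGG_f$ are irreducible. Let $G$ be the monodromy group of $\GGG_f$. By (L$\infty$), the wild inertia at infinity maps onto the diagonal group $\mu_p^n$, which is generated by pseudo-reflections of order $p$. By (\ref{blocks}) these fix every block of a system of imprimitivity. So $\pi$ acts on the blocks through its tame quotient, and a generator of $I_0$ permutes them in one cycle. Its trace is $-1\neq0$ by (L0), so there is only one block. Hence $G$ is primitive.

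Suppose that $G$ is finite, hence unitary. Take two pseudo-reflections of order $p$ in $G$ with different root lines. They preserve the plane spanned by these lines and fix its orthogonal complement. As $p\geq7$, they generate a cyclic or dihedral subgroup of $PGL_2(\CC)$. So they have the same eigenlines in that plane, and they commute. The pseudo-reflections of order $p$ thus generate a non-scalar abelian normal subgroup, against primitivity. So $G$ is infinite, and Lemma \ref{pseudo} applies.
\end{proof}

Fix such an $f$. Since $p>r$, the points $s(m)=\sum m_js_j$ are distinct for distinct contents $m$. Let $L$ be their complement in $\AAA^1_{\bar k}$, mapped to $U$ by $u\mapsto f-u/r$, and let $W_i$ be the pull-back of $\HHH_i$ to $L$.

Lift $f$ to the Witt vectors of $\bar k$, and embed this ring in $\CC$. The $s(m)$ lift to disjoint sections. By tame specialization \cite[8.17]{Ka2}, $\bigoplus W_i$ is tame and has the same monodromy group $G$ as the corresponding complex local system. So $G$ is generated, as an algebraic group, by local monodromies $g_m$ at the points $s(m)$. The local monodromy $\gamma$ at infinity satisfies $\gamma\prod g_m=1$ for a suitable ordering.

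\begin{prop}\label{line}
If $b_i>0$, then $W_i$ is irreducible and the following hold on $W_i$.
\begin{enumerate}
\item The rank of $g_m-1$ is $\binom{\nu(m)-1}{i}$. If $r$ is even then $g_m$ is unipotent, and if $r$ is odd then $g_m^2=1$.
\item We have $\gamma^d=1$. For a suitable primitive $d$-th root of unity $\zeta$, the eigenvalues of $\gamma$ are the $\zeta^t$ with $0<t<d$, with multiplicities $M_{i,t}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi=\sum f(x_j):\AAA^r\to\AAA^1$ and $K=\Hom_{\mathfrak S_r}(\sigma_i\otimes\mathrm{sgn},\mathrm R\Phi_!\QQ[r])$. By the K\"unneth formula with its sign rule, the Fourier transform of $K$ restricts on $\GG_m$ to $S[1]$, where $S=\SSS_i\GGG_f$. By Lemma \ref{SL}, $S$ is irreducible. Let $K'$ be the simple perverse sheaf whose Fourier transform is the middle extension of $S[1]$.

In the Grothendieck group, $K$ and $K'$ differ by a multiple of the constant sheaf. On $L$ the same is true of $K$ and $W_i[1]$, since the section at infinity does not depend on $u$. The rank of $K'[-1]$ at $u\in L$ is
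$$\Swan_\infty(S\otimes\LL_{\psi_{-u}})-\dim S^{I_0}=\rk S-M_{i,0}=b_i=\rk W_i.$$
Hence $W_i[1]\cong K'|_L$, and $W_i$ is irreducible.

By (L$\infty$), the character $\LL_\rho^{\otimes r}\otimes\LL_{\psi_{s(m)}}$ of $I_\infty$ has multiplicity $\binom{\nu(m)-1}i$ in $S$. Stationary phase shows that $W_i/W_i^{I_{s(m)}}$ has this dimension and that $I_{s(m)}$ acts on it by $\rho^r$. This gives (1). Likewise $S/S^{I_0}$ is the local Fourier transform of the representation of $I_\infty$ on $W_i$. It has dimension $b_i$, so (2) follows from (L0).
\end{proof}

\section{Global monodromy of the family}

Let $G_i\subseteq\Omega_i$ be the image of $G$ on $W_i$. Its identity component is semisimple \cite[1.3.9]{De2}. The $g_m$ with $\nu(m)=i+1$ are pseudo-reflections on $W_i$. Let $R_i$ be the smallest closed normal subgroup of $G_i$ containing them.

The $c_i(w)$ are the weight multiplicities of $SL_2$ on $\SSS_i(\mathrm{Sym}^{n-1}\CC^2)$. So they are unimodal and symmetric about $rd/2$. Their support is an interval of length
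$$\omega_i=(r-i-1)(n-1)+(i+1)(n-i-1).$$

\begin{prop}\label{irred}
If $r$ is odd and $i<h$, then $R_i$ is irreducible on $W_i$.
\end{prop}

\begin{proof}
We drop the index $i$ from $c_i$ and $M_{i,t}$. For $j\leq(r-1)/2$ and $0<t<d$, the integer $jd+t$ lies between $jd$ and $(r-j)d$, so $c(jd+t)\geq c(jd)$. Since $r$ is odd, $M_0=2\sum_{j\leq(r-1)/2}c(jd)$. Hence $M_t\geq M_0/2$. In particular $b_i>0$ and
\begin{equation}\label{half}
M_1+M_2\geq M_0.
\end{equation}

The group $G_i$ permutes the isotypic components of $R_i$ transitively. They are irreducible, because $R_i$ contains a reflection. Suppose that there are $\kappa\geq2$ of these blocks, each of dimension $\beta$, and that $\gamma$ permutes them in $y$ cycles.

Consider a cycle of length $l$. It divides $d$, and $l<d$ because $\gamma$ has no fixed vector. On the sum of the blocks of this cycle, the multiplicity of $\zeta^t$ for $\gamma$ equals the multiplicity of $\zeta^{tl}$ for $\gamma^l$ on one block. As $\zeta^l\neq\zeta^{2l}$, the cycle contributes at most $\beta$ to $M_1+M_2$. By (\ref{half}), $\beta y\geq M_0$.

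There are $\binom n{i+1}\binom{r-1}i$ contents with $\nu(m)=i+1$, and their $g_m$ fix all blocks. The ranks of all the $g_m-1$ add up to $\dim\SSS_iV=\beta\kappa+M_0$. The Riemann-Hurwitz formula for the action on blocks, together with (\ref{blocks}), gives
$$\beta\kappa+M_0-\binom n{i+1}\binom{r-1}i\ \geq\ \beta(\kappa+y-2)\ \geq\ \beta\kappa+M_0-2\beta.$$
So $\binom n{i+1}\binom{r-1}i\leq2\beta$.

On the other hand some $g_m$ moves a block. For this $m$ we have $i+1<\nu(m)\leq n$ and $\beta\leq\binom{\nu(m)-1}i\leq\binom{r-1}i$. Hence $\binom n{i+1}\leq2$, which forces $n=2$, $i=0$ and $\beta=1$. Then $d=3$, so $\gamma$ fixes every block. One block is the root line of a reflection, which is not isotropic, so $\gamma$ acts on it by $\pm1$. This contradicts Proposition \ref{line}(2).
\end{proof}

Call an index $i<h$ \emph{small} if $r$ is odd and $\omega_i\leq d$. If $i<h-1$ then $\omega_i\geq(r-i)(n-1)$ with $r-i\geq2$, and $i$ is small only for
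\begin{equation}\label{list1}
(d,r,i)=(3,3,0),\ (4,3,1).
\end{equation}
For $i=h-1$ we have $\omega_i=r(n-r)$ if $r\leq n$, and $\omega_i=(r-n)(n-1)$ if $r\geq n$. So $h-1$ is small exactly when $r$ is odd and
\begin{equation}\label{list2}
d\in\{r,r+1,r+2\}\quad\text{or}\quad(d,r)\in\{(3,5),(4,5),(6,3)\}.
\end{equation}
In all cases the small indices form a final segment of $\{0,\ldots,h-1\}$.

\begin{prop}\label{each}
If $i$ is not small, then $R_i=\Omega_i$. If $i$ is small, then $\pi_1(U)$ acts on $\HHH_i(\frac{r-1}2)$ through a finite group.
\end{prop}

\begin{proof}
Let $r$ be even and $b_i>0$. Then $G_i$ is generated by unipotent elements, so it is connected. It is irreducible and contains a transvection, so $G_i=Sp(W_i)$ by Lemma \ref{pseudo}. The non-central normal subgroup $R_i$ is then the whole group.

Let $r$ be odd and $\omega_i>d$. Then $c_i$ is non-zero at $(r-1)d/2-1$ and at $(r+1)d/2+1$, so the complex local system $W_i$ has at least two Hodge types. If $G_i$ were finite, the theorem of the fixed part \cite[4.1.2]{De1} would make the Hodge decomposition flat, against irreducibility. So $G_i$ is infinite.

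A finite irreducible subgroup of $\Omega_i$ has finite normalizer, so $R_i$ is infinite by Proposition \ref{irred}. Its identity component is normal in $G_i^0$, hence semisimple. If $R_i$ were imprimitive, some reflection would move a block. The blocks would then be lines, and $R_i^0$ would be a torus. So $R_i$ is primitive, and Lemma \ref{pseudo} gives $R_i^0=SO(W_i)$. As $R_i$ contains a reflection, $R_i=\Omega_i$.

If $i$ is small, Proposition \ref{hodge} shows that $\HHH_i$ has the single Hodge type $(\frac{r-1}2,\frac{r-1}2)$. The monodromy over $U_\CC$ then preserves a definite lattice, so it is finite. It is irreducible, so its normalizer in $\Omega_i$ is finite. This normalizer contains the image of $\pi_1(U_{\mathbb Q})$, and $\pi_1(U_{\mathbb Q})$ maps onto $\pi_1(U)$.
\end{proof}

\begin{thm}\label{joint}
Let $G_{geom}$ be the monodromy group of $\bigoplus_{i<h}\HHH_i$ on $U_{\bar k}$. If no index is small, then $G_{geom}=\Omega_0\times\cdots\times\Omega_{h-1}$. If $i_0$ is the first small index, then $G_{geom}$ contains $\Omega_0\times\cdots\times\Omega_{i_0-1}\times R_{i_0}$, acting trivially on the remaining summands.
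\end{thm}

\begin{proof}
We work in the subgroup $G\subseteq G_{geom}$. Suppose that it contains $\Omega_0\times\cdots\times\Omega_{i-1}$, and let $\nu(m)=i+1$. By Proposition \ref{line}, $g_m$ is trivial on $W_j$ for $j>i$. So $G$ contains the element that acts as $g_m$ on $W_i$ and trivially elsewhere. Taking conjugates, we see that $G$ contains $R_i$. Now use Proposition \ref{each} and induction on $i$.
\end{proof}

\section{The optimal constant}

Let $G_{arith}\subseteq\prod\Omega_i$ be the arithmetic monodromy group of $\bigoplus\HHH_i(\frac{r-1}2)$ on $U_k$. By the previous section it contains $G_{geom}$ with finite index. The Frobenius elements of the points of $U(k)$ lie in one coset of $G_{geom}$. Let $K_q$ be the intersection of this coset with a maximal compact subgroup of $G_{arith}$, with its invariant probability measure. Define
$$T(g)=\sum_{i<h}(-1)^i\,\Tr(g|\HHH_i).$$

\begin{lem}\label{moments}
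As $q\to\infty$,
$$\max_{f\in U(k)}\frac{|N_r(f)-q^r|}{q^{(r+1)/2}}=\max_{K_q}|T|+o(1).$$
\end{lem}

\begin{proof}
Let $\Theta_f$ be the normalized Frobenius at $f$. By Proposition \ref{hodge}, the left side is $\max_f|T(\Theta_f)|+O(q^{-1/2})$. By purity, $|T(\Theta_f)|\leq\max_{K_q}|T|$.

For $a\geq1$, $T^a$ is an integral combination of trace functions of tensor products of the $\HHH_i$. These sheaves are defined over $\mathbb Z[1/2d]$, so by constructibility their compactly supported Betti numbers on $U_{\bar k}$ are bounded independently of $p$. The trace formula and \cite[3.3.1]{De2} give
$$\frac1{\#U(k)}\sum_{f\in U(k)}T(\Theta_f)^a=\int_{K_q}T^a+O_{a,d,r}(q^{-1/2}).$$
By Proposition \ref{each} and Theorem \ref{joint}, there are only finitely many possibilities for $K_q$ up to conjugacy. For each of them $(\int T^{2a})^{1/2a}\to\max|T|$ as $a\to\infty$. This gives the lower bound.
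\end{proof}

For even $r$ the same computation shows that $(N_r(f)-q^r)/q^{(r+1)/2}$ is distributed, in the limit, as the sum of the traces of independent Haar-random matrices in the groups $USp(b_i)$.

\begin{lem}\label{last}
Some element of $K_q$ acts on $\HHH_{h-1}$ by a scalar $\epsilon=\pm1$.
\end{lem}

\begin{proof}
We may assume that $h-1$ is small. Let $A$ and $A^0$ be the images of $G_{arith}$ and $G_{geom}$ on this summand. They are finite orthogonal groups, and $A$ has rational character by Chebotarev's theorem. Let $R$ be generated by all the reflections in $A^0$. It is normal in $A$ and contains $R_{h-1}$, so it is an irreducible finite Coxeter group. It suffices to show that $A\subseteq\pm R$.

Every $g_m$ acts on $W_{h-1}$ trivially or as a reflection, so $\gamma\in R$. We claim that $R$ is not of type $D_N$ with $N\geq4$. In such a group, an element without fixed vectors is a signed permutation with an even number of cycles, all negative. In particular all its eigenvalues have even order. We go through (\ref{list2}). If $d=r+1$, the rank is $1$. If $d$ is odd, $\gamma$ has odd order. For $(6,3)$, $\gamma$ has an eigenvalue of order $3$. For $(4,5)$, its eigenvalues are $\sqrt{-1},-\sqrt{-1},-1,-1$, which would require three cycles. This proves the claim.

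The normalizer of $R$ in the orthogonal group is generated by $R$ and the automorphisms of its Coxeter graph. In types $A_N$, $E_6$ and $I_2(2l+1)$ these automorphisms lie in $\pm R$. The only other types with a graph automorphism are $I_2(2l)$ with $l\geq2$, and $F_4$. There we have $A=R$, because the normalizer has irrational character. Indeed, in the first case it contains a rotation of order $4l$. In the second, the traces on the outer coset lie in $\sqrt2\,\mathbb Q$, and they are not all zero since $R$ spans the matrix algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{moments} we must compute $\max_{K_q}|T|$, which is at most $\sum b_i=B_{d,r}$. Suppose that $(d,r)\neq(3,3),(4,3)$. By (\ref{list1}) and Theorem \ref{joint}, $G_{geom}$ contains $\prod_{i<h-1}\Omega_i$. By Lemma \ref{last}, $K_q$ then contains the element acting on each $\HHH_i$ by $(-1)^{h-1-i}\epsilon$. At this element $|T|=B_{d,r}$.

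\emph{The case $(3,3)$.} Here $X_f$ is a cubic surface and $b_0=b_1=2$. The group $G_{arith}$ and a $3$-cycle $\sigma$ act on $\mathcal P(1)=(\HHH_0\oplus\HHH_1^{\oplus2})(1)$ through $W(E_6)$ \cite[Chapter IV]{Ma}. The value $T(g)$ is the trace of $\sigma g$, which is an integer. If $|T(g)|=4$, then $g=\pm(1,-1)$, and $\sigma g$ has characteristic polynomial
$$(x-1)^2(x^2-x+1)^2\quad\text{or}\quad(x+1)^2(x^2+x+1)^2.$$
Neither occurs in $W(E_6)$ \cite{Ca}. So $|T|\leq3$.

The image of $G_{arith}$ on $\HHH_0$ is finite, has rational character and contains an element of order $3$. It therefore lies in a dihedral group of order $12$, which equals $\pm R_0$ because $R_0$ is irreducible. By Lemma \ref{last} and Theorem \ref{joint}, $K_q$ contains an element $(\pm1,\epsilon)$, and this must be $(\epsilon,\epsilon)$. Multiplying it by a rotation of order $3$ in $R_0$ gives $T=-3\epsilon$.

\emph{The case $(4,3)$.} Here $(b_0,b_1,b_2)=(8,6,1)$. The involution $x_1\leftrightarrow x_2$ fixes only a plane section of $X_f$. The quotient $Y$ is a smooth quartic in $\PP(1,1,1,2)$, that is, a del Pezzo surface of degree $2$. Its primitive cohomology is $\HHH_1\oplus\HHH_2$, on which $G_{arith}$ acts through $W(E_7)$.

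Take $f$ generic, and translate $x$ so that $f=a_4x^4+a_2x^2+a_1x+a_0$. Put $Q=x_1^2+x_2^2+x_3^2$. On the plane $x_1+x_2+x_3=0$ the equation of $X_f$ becomes
$$\tfrac12a_4Q^2+a_2Qx_0^2+3a_0x_0^4=0.$$
This is a union of two $\mathfrak S_3$-stable conics. Their images $Z,Z'$ are exceptional curves of $Y$ with $Z+Z'=-K_Y$. The class $Z-Z'$ spans the $\mathfrak S_3$-invariant line $\HHH_2$. The stabilizer of $\{Z,Z'\}$ in $W(E_7)$ is $\pm W(E_6)$. So each element of $G_{arith}$ acts on $\HHH_1\oplus\HHH_2$ as $(\epsilon w,\epsilon)$, with $w\in W(E_6)$ and $\epsilon=\pm1$. Since $-3\leq\Tr\,w\leq6$ \cite{Ca},
$$|T|\leq8+|\Tr\,w-1|\leq13.$$
By Theorem \ref{joint}, $G_{geom}$ contains $O(8)\times R_1\times1$. Thus $R_1$ is an irreducible reflection subgroup of $W(E_6)$ of rank $6$, and so it is all of $W(E_6)$. Hence $K_q$ contains $(-\epsilon,\epsilon,\epsilon)$ for some sign $\epsilon$, and there $|T|=13$.
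\end{proof}

\section{Generalization to curves defined over $k_r$}

It was asked in \cite{RW} whether the saving of $\sqrt q$ persists for $f\in k_r[x]$. Rojas-Le\'on \cite{RL2} proved this when the analogue of (\ref{hyp}), formed with the conjugates of $f$, is non-singular. For $p>d$, the centres give a condition that excludes at most $\tau(d)-1$ values of the trace of the constant term.

\begin{cor}
Let $f\in k_r[x]$ have degree $d$ with $2\leq d<p$. If $\Tr_{k_r/k}(\mu)\neq0$ for all $\mu\in E(f)\subseteq k_r$, then
$$|N_r(f)-q^r|\leq(d-1)^rq^{\frac{r+1}2}.$$
\end{cor}

\begin{proof}
Write $\GGG_f=\bigoplus\VV_\mu$ on $\GG_{m,k_r}$, and let $\mathcal T_\mu$ be the tensor induction of $\VV_\mu$ to $\GG_{m,k}$. Its Frobenius trace at $t\in k^\star$ is the trace of the $k_r$-Frobenius at $t$ on $\VV_\mu$. This formula is due to Fu and Wan; see \cite[Section 2]{RL3}. Hence
$$N_r(f)-q^r=-\sum_\mu\sum_{t\in k^\star}\Tr(\Frob_t|\mathcal T_\mu).$$
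Geometrically, $\mathcal T_\mu$ is the tensor product of $\LL_{\psi_{\Tr(\mu)}}$ and the $r$ conjugates of $\VV'_\mu$. By Proposition \ref{twist}, Lemma \ref{nop} applies to the monodromy group of the direct sum of these conjugates. So $\mathcal T_\mu$ has no geometric invariants. It is pure of weight $r$, tame at $0$, and has slopes at most $1$ at infinity. Its only compactly supported cohomology group is therefore $\HH^1_c$, which has weights at most $r+1$ and dimension at most $(\rk\VV_\mu)^r$. Finally, $\sum_\mu(\rk\VV_\mu)^r\leq(d-1)^r$.
\end{proof}

\begin{thebibliography}{RL3}

\bibitem[Ca]{Ca} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem[De1]{De1} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[De2]{De2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

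\bibitem[Fe]{Fe} W. Feit, \emph{Groups which have a faithful representation of degree less than $p-1$}, Trans. Amer. Math. Soc. 112 (1964), 287--303.

\bibitem[Gr]{Gr} P. Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann. of Math. 90 (1969), 460--541.

\bibitem[It]{It} N. It\^o, \emph{On a theorem of H. F. Blichfeldt}, Nagoya Math. J. 5 (1953), 75--77.

\bibitem[Ka1]{Ka1} N. M. Katz, \emph{On the monodromy groups attached to certain families of exponential sums}, Duke Math. J. 54 (1987), 41--56.

\bibitem[Ka2]{Ka2} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem[Ma]{Ma} Yu. I. Manin, \emph{Cubic Forms}, second edition, North-Holland, 1986.

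\bibitem[RL1]{RL1} A. Rojas-Le\'on, \emph{Rationality of trace and norm $L$-functions}, Duke Math. J. 161 (2012); arXiv:1007.5324.

\bibitem[RL2]{RL2} A. Rojas-Le\'on, \emph{On the number of rational points on curves over finite fields with many automorphisms}, Finite Fields Appl. 19 (2013); arXiv:1005.4078.

\bibitem[RL3]{RL3} A. Rojas-Le\'on, \emph{Tensor and convolution direct image of $\ell$-adic sheaves}, arXiv:1806.02777.

\bibitem[RW]{RW} A. Rojas-Le\'on and D. Wan, \emph{Improvements of the Weil bound for Artin-Schreier curves}, Math. Ann. 351 (2011); arXiv:1004.2224.

\bibitem[Wi]{Wi} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
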